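\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lemma}[prp]{Lemma}
\newtheorem{thm}[prp]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\A{\mathcal{A}}
\newcommand\CC{\mathcal{C}}
\newcommand\YY{\mathcal{Y}}
\newcommand\RR{\mathcal{R}}
\newcommand\Sch{\mathbf{S}}
\newcommand\bR{\mathbf{R}}
\newcommand\dd{\mathrm{d}}
\newcommand\ot{\otimes}
\newcommand\G{\varGamma}
\newcommand\La{\varLambda}
\newcommand\Th{\varTheta}
\newcommand\lam{\lambda}
\newcommand\ve{\varepsilon}
\newcommand\qh{\hat q}
\newcommand\Rh{\hat R}
\newcommand\wo{{w_\circ}}
\newcommand\rac{\triangleleft}
\newcommand\gw{{}_W\G^\wedge}
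\newcommand\gs{{}_s\G^\wedge}
\newcommand\gu{{}_u\G^\wedge}

\begin{document}

\title[Bi-invariant forms at roots of unity]{Bi-invariant Forms and Differential Hopf Algebras of Type A at Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $N^2$-dimensional bicovariant calculi on $GL_q(N)$ and $SL_q(N)$ for every $q$ with $q^2\ne1$. Sch\"uler described their exterior algebras for transcendental $q$. We prove that the bi-invariant forms of Woronowicz' algebra are all closed, or equivalently anti-commute in the graded sense, if and only if $q^{2m}\neq-1$ for $1\le m<N$. If $q^2$ has order at least $N$, this condition is also equivalent to their Poincar\'e series being $(1+t)(1+t^3)\cdots(1+t^{2N-1})$. They embed into de Rham cohomology exactly when $q$ is not a root of unity.

The left-invariant forms always have the classical dimensions. The universal exterior algebra differs from Woronowicz' algebra precisely when $q^2=-1$ or the calculus is of type $4D_\pm$.
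\end{abstract}

\maketitle

\section{Introduction}

A bicovariant first order calculus $\G$ in the sense of Woronowicz \cite{Wo} has three standard extensions to higher degrees. These are the universal exterior algebra $\gu$, the second antisymmetrizer algebra $\gs$, and Woronowicz' algebra $\gw$. For the $N^2$-dimensional calculi on $GL_q(N)$ and $SL_q(N)$, Sch\"uler \cite{Sch} counted the left-invariant forms, determined the bi-invariant forms, and compared the three algebras. Heckenberger and Sch\"uler \cite{HS} went on to compute the de Rham cohomology. Both papers take $q$ transcendental and rely on cosemisimplicity. At roots of unity, Gomez and Majid \cite{GM} made explicit computations for $N=2$ and $q$ of order $3$, $5$, $7$. Quadratic algebras attached to Hecke symmetries at roots of unity were studied by Skryabin \cite{Sk}.

The aim of this paper is to find out for which $q$ the three theorems of \cite{Sch} are true. The main result, Theorem~\ref{bi}, concerns bi-invariant forms. Their closedness and graded anti-commutativity fail at a finite set of roots of unity, which we determine, and hold everywhere else. In particular they hold at all roots of unity of odd order, however small. Outside this finite set the Poincar\'e series is the classical one whenever $q^2$ has order at least $N$. For odd order less than $N$ we obtain the series only up to degree $N$; this is the one case that we do not settle. Theorem~\ref{usw} compares $\gu$ with $\gw$ for all values of both parameters $q$ and $z$. Theorem~\ref{left}, on left-invariant forms, is the starting point for these results. It is close to known Poincar\'e--Birkhoff--Witt theorems for quantum exterior algebras, cf.\ \cite{LS,Sk}, and we include a direct proof.

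Section~\ref{pre} fixes notation and Section~\ref{result} contains the statements. In Section~\ref{s-hecke} we identify bi-invariant forms with a sign-twisted centre, building on the Hecke algebra description of the braiding in \cite{Sch}. Section~\ref{s-twist} studies the action of the longest word and constructs the exceptional forms from twisted characters; for the semisimple theory of these characters see \cite{MN}. In Section~\ref{s-young} the dimension count is reduced to a cyclotomic Hecke algebra of level two. There we use the method of Brundan, Losev and Webster \cite{BLW} of recognising a subquotient category as a tensor product categorification. Section~\ref{s-univers} treats the universal calculus and the volume form.

\section{Preliminaries}\label{pre}

Let $N\ge2$, $q\in\C^\times$, $q^2\ne1$, and $\qh=q-q^{-1}$. We denote by $e\in\{2,3,\dots,\infty\}$ the multiplicative order of $q^2$. Let $\A$ be $\mathcal O(GL_q(N))$ or $\mathcal O(SL_q(N))$, with fundamental corepresentation $u$ on $V=\C^N$. In terms of matrix units put
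\[
R=\sum_{a,b}q^{\delta_{ab}}E_{aa}\ot E_{bb}+\qh\sum_{a<b}E_{ba}\ot E_{ab},\qquad \Rh=\mathrm{flip}\circ R,\qquad D=\sum_a q^{-2a}E_{aa}.
\]
Lower indices on matrices denote tensor legs.

\subsection*{The calculi}
The bicovariant bimodule $\G=\G_{\tau,z}$ depends on $\tau=\pm1$ and $z\in\C^\times$, with $z^N=q^{-2\tau}$ in the case of $SL_q(N)$; see \cite[Sect.\,2]{Sch}. Its left-invariant part $\La^1$ has a basis $\Th=(\theta^i_j)$. The right coaction is $\Th\mapsto u^{-1}\Th u$, and the right action $\rho\rac a=\sum Sa_{(1)}\rho\,a_{(2)}$ is given by
\begin{equation}\label{rac}
\Th_1\rac u_2=z\Rh^\tau\Th_2\Rh^\tau .
\end{equation}
The form $\theta=\tr(D\Th)$ is bi-invariant and $\dd a=\theta a-a\theta$. Reversing the basis of $V$ and inverting $q$ exchanges the two signs $\tau$. Hence \emph{all proofs are written for $\tau=+1$}.

The braiding $\sigma$ is the bimodule automorphism of $\G\ot_\A\G$ which flips $\alpha\ot\beta$ whenever $\alpha$ is left-invariant and $\beta$ is right-invariant. Put $A_k=\sum_{w\in\mathfrak S_k}(-1)^{\ell(w)}\sigma_w$. Further put
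\[
\omega(a)=\theta\rac a-\ve(a)\theta,\qquad \RR=\ker\ve\cap\ker\omega,\qquad \mathscr S(a)=\sum\omega(a_{(1)})\ot\omega(a_{(2)}).
\]
Then $\gw$, $\gs$ and $\gu$ are the quotients of the tensor algebra of $\G$ by the ideals generated by $\bigoplus_k\ker A_k$, by $\ker A_2$, and by $\mathscr S(\RR)$, respectively. On $\gw$ the differential is the graded commutator with $\theta$ \cite[Lemma\,6.2]{Sch}. We write $\La=\bigoplus\La^k$ for the left-invariant part of $\gw$ and $Z=\bigoplus Z^k$ for the bi-invariant part.

\subsection*{Hecke algebras}
Let $H_k$ be the Iwahori--Hecke algebra with generators $T_n$, where $T_n^2=\qh T_n+1$. It acts on $V^{\ot k}$ by $T_n\mapsto\Rh_{n,n+1}$. The following facts are standard, see \cite{Don,GP,Mat}.

The $q$-Schur algebra $\Sch_k=\End_{H_k}(V^{\ot k})$ is dual to the coefficient coalgebra of $u^{\ot k}$. So the comodule endomorphisms of $V^{\ot k}$ form the commutant of $\Sch_k$. The coefficient $f^0$ of the unit is a symmetrizing trace on $H_k$, with $f^0(T_vT_w)=\delta_{vw,1}$. Let $\wo$ be the longest word. The central element $T_\wo^2$ is the product of the Jucys--Murphy elements. It acts on the Specht module of $\lam$ by $q^{2c(\lam)}$, where $c(\lam)$ is the sum of the contents of $\lam$. The automorphism $\#\colon T_n\mapsto-T_n^{-1}$ inverts the Jucys--Murphy elements. We write $Y^\#$ for the twist of a module $Y$.

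For any algebra $H$ with an involutive automorphism $\#$, the \emph{twisted cocentre} is
\[
K(H)=H/\operatorname{span}\{ab-ba^\#: a,b\in H\}.
\]

\section{Main results}\label{result}

In all three theorems $q^2\ne1$, and $\tau$ and $z$ are arbitrary as above.

\begin{thm}\label{left}
We have $\dim\La^k=\binom{N^2}{k}$ for all $k$, and $\gs=\gw$.
\end{thm}

Call $q$ \emph{exceptional} if $q^{2m}=-1$ for some $1\le m<N$. Equivalently, $e$ is even and $e\le 2N-2$. Define $b_k$ by
\[
\sum_kb_kt^k=(1+t)(1+t^3)\cdots(1+t^{2N-1}).
\]
Thus $b_k$ counts the self-conjugate partitions of $k$ inside the $N\times N$ square.

\begin{thm}\label{bi}
{\rm(i)} The following are equivalent:
\begin{itemize}
\item[(a)] $q$ is not exceptional;
\item[(b)] $\alpha\wedge\beta=(-1)^{kn}\beta\wedge\alpha$ for all $\alpha\in Z^k$, $\beta\in Z^n$ and all $k,n$;
\item[(c)] every bi-invariant form is closed.
\end{itemize}
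{\rm(ii)} One always has $\dim Z^k\ge b_k$. If $q$ is exceptional, then $\dim Z^e>b_e$.
\\
{\rm(iii)} Suppose $q$ is not exceptional. If $N\le e\le\infty$, then $\dim Z^k=b_k$ for all $k$. If $e<N$, this equality holds for $k\le N$.
\\
{\rm(iv)} The closed bi-invariant forms inject into the de Rham cohomology of $\gw$ if and only if $e=\infty$. For $e<\infty$ the bi-invariant form of degree $N^2$ is exact.
\end{thm}

\begin{remark}
For $e\ge N$, the Poincar\'e series of $Z$ is therefore classical if and only if $q$ is not exceptional. We expect the same for odd $e<N$, but we have not proved this.
\end{remark}

\begin{thm}\label{usw}
The forms $a\,\dd b$ span $\G_{\tau,z}$ for every $z$. Moreover:
\\
{\rm(i)} If $q^2=-1$, then $\gu$ is non-zero in every degree.
\\
{\rm(ii)} If $q^2\neq-1$, $N=2$ and $z^2=q^{-2\tau}$, then $\theta^2\ne0$ in $\gu$ and $\gw=\gu/(\theta^2)$.
\\
{\rm(iii)} In all other cases $\gu=\gs=\gw$.
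\end{thm}

\begin{remark}
Part (iii) includes the non-regular value of $z$, which is excluded in \cite[Theorem\,3.3]{Sch} even for transcendental $q$.
\end{remark}

\section{Iwahori--Hecke algebra and left-invariant forms}\label{s-hecke}

The first lemma is a variant of \cite[Proposition\,5.7]{Sch}. On $V^{\ot k}$ define matrices with entries in $\La^1$ by $\Th_{\overline k}=\Th_k$ and $\Th_{\overline n}=T_n^{-1}\Th_{\overline{n+1}}T_n$. Let $\Th^{(k)}=\Th_{\overline1}\cdots\Th_{\overline k}$, with entries multiplied in the tensor algebra. Put
\[
\iota\colon\End(V^{\ot k})\to(\La^1)^{\ot k},\qquad \iota(x)=\tr\bigl(D^{\ot k}x\,\Th^{(k)}\bigr).
\]

\begin{lemma}\label{l-iota}
The map $\iota$ is bijective, $\sigma_n\iota(x)=\iota(T_nxT_n^{-1})$, and $\iota(1\ot x)=\theta\ot\iota(x)$. The tensor $\iota(x)$ is bi-invariant if and only if $x$ commutes with $\Sch_k$.
\end{lemma}

\begin{proof}
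With $\bR=R_{1k}\cdots R_{12}$ we have $\bR\Th^{(k)}=\Th_1\bR\,\Th^{(k-1)}_{2\cdots k}$. As a matrix in the first leg, $\bR$ is triangular with invertible diagonal entries. By induction, the entries of $\Th^{(k)}$ form a basis.

The entries of $u\Th u^{-1}$ are right-invariant, so $\sigma(\Th_1\,u_2\Th_2u_2^{-1})=u_2\Th_2u_2^{-1}\,\Th_1$. Conjugating by $u_2$ and using \eqref{rac} gives $\sigma(\Rh\Th_2\Rh\Th_2)=\Th_2\Rh\Th_2\Rh$. This says $\sigma\Th^{(2)}=\Rh^{-1}\Th^{(2)}\Rh$. Now $T_n$ commutes with $\Th_{\overline m}$ for $m\ne n,n+1$. The braid $(T_{k-2}\cdots T_n)(T_{k-1}\cdots T_{n+1})$ conjugates $T_{k-1},\Th_{\overline{k-1}},\Th_{\overline k}$ into $T_n,\Th_{\overline n},\Th_{\overline{n+1}}$. Hence $\sigma_n\Th^{(k)}=T_n^{-1}\Th^{(k)}T_n$, which is the second claim.

The third claim follows by iterating the identity $\tr_1(D_1\Rh^{-1}X_2\Rh)=\tr(DX)I$. Finally, the coaction sends $\Th^{(k)}$ to $U^{-1}\Th^{(k)}U$, where $U=u^{\ot k}$. Since $S^2(u)=D^{-1}uD$, invariance of $\iota(x)$ means that $D^{\ot k}x(D^{\ot k})^{-1}$ commutes with $U$. As $D^{\ot k}\in\Sch_k$, this is the last claim.
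\end{proof}

From now on we let $\sigma_n$ and $A_k$ act on $\End(V^{\ot k})=(\End V)^{\ot k}$ through $\iota$.

\subsection*{Proof of Theorem~\ref{left}}
The kernel of $1-\sigma$ is the commutant of $\Rh$. Omitting tensor signs, it contains the elements
\begin{gather*}
E_{ac}E_{ac},\qquad E_{bc}E_{ac}+qE_{ac}E_{bc},\qquad E_{ad}E_{ac}+qE_{ac}E_{ad},\\
E_{bd}E_{ac}+E_{ac}E_{bd},\qquad E_{bc}E_{ad}+E_{ad}E_{bc}+\qh E_{ac}E_{bd},
\end{gather*}
where $a<b$ and $c<d$ whenever both letters occur. Order the matrix units lexicographically. Modulo $\sum_n\ker(1-\sigma_n)$, each word which is not strictly increasing is a combination of smaller words. So this subspace of $\ker A_k$ has codimension at most $\binom{N^2}k$. It remains to show that $A_k$ has rank at least $\binom{N^2}k$.

Put $\deg E_{ac}=a-c$. For matrix units $v,w$, the formula for $\Rh$ shows that $\sigma(v\ot w)$ is a non-zero multiple of $w\ot v$ plus correction terms $w'\ot v'$. In these, $\deg w-\deg w'=\deg v'-\deg v>0$.

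Take a word of $k$ distinct matrix units with degrees $\delta_1\ge\dots\ge\delta_k$, and apply $\sigma_w$ along a reduced expression. Two strands cross at most once. Therefore each correction transfers degree from a strand $j$ to a strand $i<j$, the strands being numbered by their initial positions. If some correction occurs, the final degrees $\delta'_i$ of the strands satisfy $\delta'\ne\delta$ and $\sum_{i\le n}\delta'_i\ge\sum_{i\le n}\delta_i$, with equality for $n=k$. Summation by parts gives $\sum\delta_i'^2>\sum\delta_i^2$.

Thus $A_k$ maps our word to a non-zero combination of its rearrangements, plus words with a larger sum of squared degrees. Choosing one word for each $k$-set of matrix units, we obtain linearly independent images. \qed

\medskip
We identify $\La^k$ with $\im A_k$ by sending the class of $\iota(y)$ to $A_ky$. Then $Z^k$ consists of the elements of $\im A_k$ which commute with $\Sch_k$. Set
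\[
M_k=\{x\in\End(V^{\ot k}): hx=xh^\#\text{ for all }h\in H_k\}.
\]

\begin{lemma}\label{l-M}
We have $\im A_k\subseteq M_k$. If $e\ne2$, equality holds and $Z^k$ is dual to $M_k/[\Sch_k,M_k]$.
\end{lemma}

\begin{proof}
For each $n$ we have $\im A_k\subseteq\im(1-\sigma_n)$. The quadratic relation shows that $x=y-T_nyT_n^{-1}$ satisfies $T_nx=-xT_n^{-1}$. This gives the inclusion.

Let $e\ne2$. Then $\Rh$ has two complementary eigenspaces, and $M_2$ consists of the maps which interchange them. Hence $M_k$ is the annihilator of $\sum_n\ker(1-\sigma_n)=\ker A_k$ under the trace form. Comparing dimensions gives $M_k=\im A_k$. It also follows that $M_k^*\cong\End(V^{\ot k})/\ker A_k\cong M_k$ as $\Sch_k$-bimodules, which implies the last statement.
\end{proof}

\section{The longest word and twisted characters}\label{s-twist}

Following \cite[Sect.\,5]{Sch} we consider $J=(-1)^{k(k-1)/2}\sigma_\wo$ on $\La^k$. The longest braid on $k+n$ strands is the product of those on $k$ and on $n$ strands with the block crossing. On bi-invariant forms the block crossing is the flip. Hence
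\begin{equation}\label{anti}
J(\alpha\wedge\beta)=(-1)^{kn}J\beta\wedge J\alpha,\qquad\alpha\in Z^k,\ \beta\in Z^n.
\end{equation}

\begin{lemma}\label{l-J}
On $Z^k$ we have $Jx=T_\wo^2x$ and $J^2=1$. The subspace of $Z^k$ fixed by $J$ has dimension at least $b_k$. If $e$ is odd or infinite, then $J=1$ on $Z$.
\end{lemma}

\begin{proof}
Since $x\in M_k$, we have $xT_\wo^{-1}=(-1)^{\ell(\wo)}T_\wo x$, so $Jx=T_\wo^2x$. The central element $T_\wo^2$ acts as an element of $\Sch_k$ and thus commutes with $x$. Therefore $T_\wo^2x=xT_\wo^{-2}=T_\wo^{-2}x$, that is, $J^2=1$. All eigenvalues of $T_\wo^2$ are powers of $q^2$. For odd or infinite $e$, none of them is $-1$.

The spaces $\im A_k$ and $\Sch_k$ have constant dimension and vary algebraically with $q$. So the fixed space of $J$ in $Z^k$ is the kernel of a morphism of vector bundles, and its dimension is upper semicontinuous. At transcendental $q$ it equals $b_k$, by \cite[Theorem\,3.2 and Corollary\,5.10]{Sch}.
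\end{proof}

\begin{prp}\label{p-exc}
Let $e=2m\le2N-2$. There is $\rho\in Z^e$ with $J\rho=-\rho$ and $\dd\rho\ne0$.
\end{prp}

\begin{proof}
(a) The self-conjugate hook $\kappa=(m+1,1^m)$ is an $e$-core. Its Specht module $Y$ is therefore a simple projective $H_{e+1}$-module, and $Y^\#\cong Y$. Since $m+1\le N$, it is a summand of $V^{\ot(e+1)}$.

Embed $H_e$ by the generators $T_2,\dots,T_e$, and let $P$ be the restriction of $Y$. It is projective. Its generic character is the sum of those of $(m+1,1^{m-1})$ and $(m,1^m)$. If $P$ decomposed, both summands would have endomorphism ring $\C$. As $H_e$ is symmetric, they would be simple projective modules in different blocks. But the two hooks have the same $e$-core. So $P$ is indecomposable, and its simple head $L$ satisfies $L^\#\cong L$. The full twist of $H_e$ acts on $L$ by $q^{2m}=-1$.

(b) Choose $j\in GL(L)$ with $jh=h^\#j$. Define $x\in H_e$ by
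\[
f^0(xh)=\tr_L(jh),\qquad h\in H_e.
\]
Cyclicity of the two traces gives $hx=xh^\#$ and $T_\wo^2x=-x$. The operator $x$ on $V^{\ot e}$ commutes with $\Sch_e$. For $e\neq2$ it lies in $\im A_e$ by Lemma~\ref{l-M}. For $e=2$ it is a multiple of the nilpotent operator $\Rh-q$. It is then orthogonal to the commutant of $\Rh$ under the trace form, so it lies in $\im(1-\sigma)$. In both cases $x$ defines a form $\rho\in Z^e$ with $J\rho=-\rho$.

(c) By Lemma~\ref{l-iota} and the shuffle factorisation of $A_{e+1}$, the form $\theta\wedge\rho$ is represented by
\[
y=\sum_d(-1)^{\ell(d)}T_d\,x\,T_d^{-1}=\sum_dT_d\,x\,(T_{d^{-1}})^\#,
\]
where $d$ runs over the shortest left coset representatives of $\mathfrak S_e$. We claim that $y$ acts non-trivially on $Y$.

Let $\pi\colon H_{e+1}\to H_e$ be the projection along the remaining basis elements $T_w$. Let $C=\Hom_{H_e}(H_{e+1},L)$ be the coinduced module, and put $(j'\varphi)(g)=j\varphi(g^\#)$ for $\varphi\in C$. Then $j'$ is invertible and $j'h=h^\#j'$. The functions $g\mapsto\pi(gT_d)v$, $v\in L$, are dual to the evaluations at the elements $T_{d^{-1}}$. Computing the trace in these coordinates, we find
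\[
\tr_C(j'h)=\sum_d\tr_L\bigl(j\,\pi((T_{d^{-1}})^\#hT_d)\bigr)=f^0(yh),\qquad h\in H_{e+1}.
\]
Since $\Hom(Y,C)=\Hom(P,L)=\C$, the component of $C$ in the block of $\kappa$ is a single copy of $Y$. It is preserved by $j'$. Hence $f^0(yh)\ne0$ for some $h$ in this block, which proves the claim.

By \eqref{anti}, $\dd\rho=\theta\wedge\rho-\rho\wedge\theta=(1+J)(\theta\wedge\rho)$. Since $c(\kappa)=0$, the corresponding operator acts on $Y$ as $2y\ne0$.
\end{proof}

\begin{prp}\label{p-stable}
If $e$ is odd and $k\le N$, then $\dim Z^k\le b_k$.
\end{prp}

\begin{proof}
For $k\le N$ the commutant of $\Sch_k$ is $H_k$. So $Z^k=\{x\in H_k:hx=xh^\#\}$, and $f^0$ identifies this space with $K(H_k)^*$. Juxtaposition makes $\bigoplus_kK(H_k)$ an algebra.

In $K(H_k)$ we have $T_sh=-hT_s+\qh h$. Suppose $sws\ne w$ and $\ell(sws)\le\ell(w)$. Then, modulo shorter words, $T_w$ equals $-T_{sws}$ if the lengths agree and equals $0$ otherwise. Such steps lead from any $w$ to an element of minimal length in its conjugacy class \cite[Theorem\,3.2.9]{GP}. This is a Coxeter element of a Young subgroup, and all Coxeter elements of that subgroup are related by such steps. Hence the algebra is generated by the classes $c_j$ of $T_1\cdots T_{j-1}\in H_j$. For even $j$, rotating all $j-1$ factors expresses $2c_j$ through shorter words. So the $c_j$ with $j$ odd suffice.

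As in Lemma~\ref{l-J}, $T_\wo^2$ acts trivially on $K(H_k)$. Therefore $T_\wo hT_\wo^{-1}=(-1)^{k(k-1)/2}h$ in $K(H_k)$. Conjugation by $T_\wo$ reverses juxtaposition, so $c_ic_j=-c_jc_i$ for odd $i,j$. Thus $\dim K(H_k)$ is at most the number of partitions of $k$ into distinct odd parts, which is $b_k$.
\end{proof}

\section{Young modules and the Poincar\'e series}\label{s-young}

We begin with the algebra to which the count will be reduced. The degenerate affine Hecke algebra is generated by $\mathfrak S_d$ and $\C[x_1,\dots,x_d]$, with $s_nx_{n+1}-x_ns_n=1$ and $s_nx_m=x_ms_n$ for $m\ne n,n+1$. It has the automorphism $\#\colon s_n\mapsto-s_n$, $x_n\mapsto-x_n$. Let $B^c_d$ be its quotient by $x_1^2=c^2$.

The Specht modules of $B^c_d$ are labelled by pairs of partitions $(\alpha,\beta)$ with $|\alpha|+|\beta|=d$. On such a module the eigenvalues of the $x_n$ are the contents of $\alpha$ shifted by $c$ and those of $\beta$ shifted by $-c$; see \cite{Br}. For a set $I=-I$, let $B^c_{d,I}$ be the sum of the blocks in which all these eigenvalues belong to $I$.

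\begin{lemma}\label{l-cyc}
Let $c\in\frac12+\Z$. Then $\dim K(B^c_{d,I})$ is the number of partitions $\alpha$ of $d/2$ whose contents, shifted by $c$, all lie in $I$. In particular it is zero for odd $d$.
\end{lemma}

\begin{proof}
Filter $B^c_d$ by the degree in the $x_n$, as Brundan does for the ordinary centre \cite{Br}. In the associated graded algebra $x_n^2=0$. Consider a monomial in the $x_n$ times a permutation $w$. Modulo lower degree, the relation $x_ng=-gx_n$ of $K(B_d^c)$ moves a factor $x_n$ along its cycle of $w$, at the cost of a sign. So we may assume that each cycle carries at most one factor. Conjugation by a permutation also changes a class only by a sign. Hence $K(B^c_d)$ is spanned by products $g$ of cycles on consecutive intervals, each cycle with or without one factor $x_n$. One such product is needed for each decorated cycle type.

If $g$ has an undecorated cycle of even length, conjugation by that cycle gives $g=-g$. Suppose $g$ has a cycle of odd length, and let $\xi$ be the product of the $x_n$ over its interval. Then $\xi$ commutes with $g$ and $\xi^\#=-\xi$. Moreover $\xi$ is invertible, because the eigenvalues of the $x_n$ lie in $\frac12+\Z$. So $g=\xi(\xi^{-1}g)=(\xi^{-1}g)\xi^\#=-g$ in $K(B^c_d)$. Only products of decorated even cycles remain. Thus $\dim K(B^c_d)$ is at most the number of partitions of $d/2$.

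Now deform $c$ to $c+t$ over $\C[[t]]$. The deformation is free of finite rank, and its generic fibre is split semisimple. There $\#$ sends the simple module $(\alpha,\beta)$ to $(\beta',\alpha')$. Each fixed pair $(\alpha,\alpha')$ contributes one dimension to the twisted cocentre. Central idempotents lift uniquely, and the dimension of a cokernel can only grow under specialisation. So for $B^c_{d,I}$, and also for its complementary summand, the number of fixed pairs is a lower bound. These two lower bounds add up to the upper bound just proved. Hence both are attained.
\end{proof}

\subsection*{Young modules}
Let $e\ge3$. We recall some facts from \cite{Don,Mat}. The indecomposable summands of the permutation modules of the $H_k$ are the Young modules $Y^\lam$. Contravariant linear functors on their additive category are the same as modules over the full $q$-Schur algebras. These form a highest weight category with a duality fixing the simple objects. Its projectives are $\Hom(-,Y^\lam)$. The functors $\Hom(-,(Y^\lam)^\#)$ are summands of tensor products of exterior powers, hence tilting.

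Write $d_{\mu\lam}=[\Delta(\mu):L(\lam)]$. The module $Y^\lam$ lifts to the generic Hecke algebra, with character $\sum_\mu d_{\mu\lam}\chi^\mu$. Encode $\mu$ by beads at the positions $\mu_j-j+\frac12$. By the Jantzen sum formula, $d_{\mu\lam}\ne0$ implies that $\lam$ arises from $\mu$ by a sequence of moves
\begin{equation}\label{move}
(b,b')\longmapsto(b-ne,\ b'+ne),\qquad 0<ne<b-b'.
\end{equation}
By Lemma~\ref{l-M}, applied with $N\geq k$, the dimension of $M_k$ does not depend on $q$ for $e\ne2$. So the formation of $M_k$ commutes with specialisation, and the same holds for its summands. This gives
\begin{equation}\label{homdim}
\dim\Hom(Y^\lam,(Y^\nu)^\#)=\sum_\mu d_{\mu\lam}\,d_{\mu'\nu}.
\end{equation}

Let $\YY$ be the additive category generated by the summands of all $V^{\ot k}$. Its indecomposable objects are the $Y^\lam$ with at most $N$ rows. Let $\CC$ be the category of contravariant functors on $\YY$ which vanish on the $Y^\lam$ with $\lam_1>N$. It is a highest weight category whose weights are the partitions inside the $N\times N$ square.

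For $Y\in\YY$ let $P_Y$ be the largest quotient of $\Hom(-,Y)$ in $\CC$. The functor $Y\mapsto P_Y$ is full, and its values are the projectives of $\CC$. By \eqref{homdim}, $W_Y=\Hom(-,Y^\#)$ lies in $\CC$. It has a costandard filtration, and
\[
\Hom_\CC(P_Y,W_{Y'})=\Hom(Y,Y'^\#).
\]
By Lemma~\ref{l-M}, the dual of $Z$ is
\begin{equation}\label{coend}
Z^*=\bigoplus_{Y\in\YY}\Hom(Y,Y^\#)\Big/\operatorname{span}\{fg-gf\},
\end{equation}
where $g\colon Y\to Y'$ and $f\colon Y'\to Y^\#$.

\subsection*{Tensor product categorifications}
We use the following result of Losev and Webster \cite{LW}, in the form of \cite[Sect.\,2]{BLW}. Consider a highest weight category whose weights label the monomial basis of $\bigwedge^p\C^a\ot\bigwedge^{p'}\C^a$. Here $\lam\le\mu$ means that the two monomials have the same $\mathfrak{sl}_a$-weight, and that the weight of the first factor of $\lam$ dominates that of $\mu$. Suppose the category carries biadjoint functors $E_i,F_i$, indexed by an interval $I$ of $a-1$ numbers. Suppose the degenerate affine Hecke algebra acts naturally on the powers of $F=\bigoplus F_i$, with $F_i$ the generalised $i$-eigenspace of $x_1$. Suppose finally that $E_i,F_i$ preserve standard filtrations, and act on the classes of standard objects as the Chevalley generators act on monomials. Let $P_0$ be the standard object of highest weight. Then:
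\begin{itemize}
\item[(T1)] $\End(F^dP_0)$ is the sum of the blocks with eigenvalues in $I$ of the cyclotomic quotient belonging to that highest weight;
\item[(T2)] every simple object in the socle of a standard object is a quotient of some $F^dP_0$ (see \cite[Proposition\,5.2]{LW}).
\end{itemize}

\begin{prp}\label{p-upper}
If $q$ is not exceptional and $e\ge N$, then $\dim Z^k\le b_k$ for all $k$.
\end{prp}

\begin{proof}
{\em Step 1: families.} A partition inside the square is a set of $N$ beads on the $2N$ positions $\pm\frac12,\dots,\pm(N-\frac12)$. Conjugation reflects the positions and exchanges beads with holes. Put $a=\max(2N-e,0)$, so that $a\le N$. Call the top $a$ positions \emph{upper}, the bottom $a$ positions \emph{lower}, and the others \emph{middle}. Adding $e$ carries the lower positions onto the upper ones. A \emph{family} consists of all partitions with given middle beads and given numbers $p,p'$ of upper and lower beads.

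Inside the square, a move \eqref{move} has $n=1$, with $b$ upper and $b'$ lower. It preserves the family, and it replaces the upper bead $b$ by the smaller upper bead $b'+e$. So $\CC$ is a direct sum over families.

The space \eqref{coend} is spanned by the $\Hom(Y^\lam,(Y^\lam)^\#)$. By \eqref{homdim}, only those $\lam$ contribute which lie in a family stable under conjugation. Fix such a family; then $p'=a-p$. We show that in each degree it contributes at most the number of its self-conjugate members. If the family has one member, this follows from \eqref{homdim}. So we may assume $0<p<a$. Then $e\le 2N-2$, and therefore $e$ and $a$ are odd.

The family has a unique smallest member $\lam_0$, in which the upper and lower beads are as low as possible. It is self-conjugate. The other members correspond to pairs $(\alpha,\beta)$, with $\alpha$ inside a $p\times(a-p)$ rectangle and $\beta$ inside its transpose. Such a member has size $|\lam_0|+|\alpha|+|\beta|$, and it is self-conjugate if and only if $\beta=\alpha'$.

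{\em Step 2: the categorical action.} Let
\[
I=\{1-\tfrac a2,\,2-\tfrac a2,\dots,\tfrac a2-1\}\subset\tfrac12+\Z .
\]
For $i\in I$, let $F_i$ and $E_i$ be the summands of induction and restriction belonging to the residue $i+\frac e2$ modulo $e$. None of these residues is $\pm N$. So these functors never add the box $(N+1,1)$ and never remove the box $(1,N+1)$. Looking at generic characters, we see that they preserve $\YY$ and its subcategory generated by the $Y^\lam$ with $\lam_1>N$. They therefore induce biadjoint functors on $\CC$, with $F_iP_Y=P_{F_iY}$. By the Pieri rule they preserve standard filtrations. On the classes of standard objects they move one upper or one lower bead by one step inside its segment. This is the action of $\mathfrak{sl}_a$ on $\bigwedge^p\C^a\ot\bigwedge^{a-p}\C^a$. The description of the moves in Step~1 gives the required order, with the upper beads as first factor.

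On $F^d$ we have the Hecke generators $T_1,\dots,T_{d-1}$ and the Jucys--Murphy operators $X_1,\dots,X_d$ of the $d$ added strands. We pass to the degenerate algebra by Lusztig's method \cite{Lu}, in a way that respects $\#$. Write $q=\exp\hbar$ and $X_n=q^e\exp(2\hbar x_n)$, where $x_n$ has spectrum in $I$. The eigenvalues of $y=x_{n+1}-x_n$ are integers of modulus at most $e-2$. Near these integers the function
\[
\frac{1-y^{-2}}{1-\sinh^2\hbar/\sinh^2\hbar y}
\]
is holomorphic, even and non-zero. Choose an even square root $\gamma$ with $\gamma(0)=\hbar/\sinh\hbar$, and put
\[
\Phi_n=T_n-\sinh\hbar-\sinh\hbar\,\coth\hbar y,\qquad s_n=\gamma(y)\Phi_n+y^{-1}.
\]
The poles at $y=0$ cancel, so $s_n$ is a well-defined operator.

Its relations may be checked with meromorphic coefficients. The $\Phi_n$ are the usual intertwiners. They permute the $x_m$, obey the braid relations, and satisfy $\Phi_n^2=1-\sinh^2\hbar/\sinh^2\hbar y$. The elements $\gamma(y)\Phi_n$ share the first two properties and have square $1-y^{-2}$. These are exactly the degenerate affine Hecke relations for $s_n$ and $x_m$. The automorphism $\#$ of the Hecke algebra changes the signs of $x_n$ and of $T_n-\sinh\hbar$. As $\gamma$ is even, it also changes the sign of $s_n$.

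Hence (T1) and (T2) apply to our family, with $P_0=P_{Y_0}$ and $Y_0=Y^{\lam_0}$. The addable boxes of $\lam_0$ have labels $\pm c$ in $I$, where $c=p-\frac a2\in\frac12+\Z$. So $\End(F^dP_0)=B^c_{d,I}$.

{\em Step 3: the bound.} Let $\lam$ be a member of the family of size $|\lam_0|+d$, and put $Y=Y^\lam$ and $Q=F^dY_0$. Every simple quotient of $W_Y$ is a quotient of a costandard object. By duality it lies in the socle of a standard object. By (T2), the component of $W_Y$ in our family is thus a quotient of a sum of copies of $P_Q$. Every map $P_Y\to W_Y$ factors through this sum. The relations in \eqref{coend} now show that the contribution of the family in this degree is spanned by $\Hom(Q,Q^\#)$.

The objects $P_0$ and $W_{Y_0}$ both equal $L(\lam_0)$; for the second, use \eqref{homdim}. Let $j_0\colon Y_0\to Y_0^\#$ induce an isomorphism between them. Since $I=-I$, the formula $j(h\ot v)=h^\#\ot j_0v$ defines a map $j\colon Q\to Q^\#$. It induces the isomorphism $F^dP_0\to F^dW_{Y_0}=W_Q$. So every element of $\Hom(Q,Q^\#)$ has the form $jb$ with $b\in B^c_{d,I}$.

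By Step~2 we have $b'j=jb'^\#$. Hence $jbb'$ and $jb'^\#b$ have the same class in \eqref{coend}. The contribution is therefore a quotient of $K(B^c_{d,I})$. The contents of $\alpha$, shifted by $c$, lie in $I$ exactly when $\alpha$ fits into the $p\times(a-p)$ rectangle. So Lemma~\ref{l-cyc} gives the required bound.
\end{proof}

\subsection*{Proof of Theorem~\ref{bi}\,(i)--(iii)}
Part (ii) follows from Lemma~\ref{l-J} and Proposition~\ref{p-exc}, since $\rho$ lies outside the fixed space of $J$. Part (iii) then follows from Propositions~\ref{p-upper} and~\ref{p-stable}; note that a non-exceptional $q$ with $e<N$ has odd $e$.

Suppose $q$ is not exceptional. If $e$ is odd or infinite, then $J=1$ on $Z$ by Lemma~\ref{l-J}. If $e$ is even, then $e\ge2N$ and $\dim Z^k=b_k$, so the same lemma again gives $J=1$. Now \eqref{anti} yields (b). Taking $\alpha=\theta$ shows that (b) implies (c). Finally, (c) implies (a) by Proposition~\ref{p-exc}. \qed

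\section{Proofs of Theorem~\ref{usw} and Theorem~\ref{bi}\,(iv)}\label{s-univers}

Both proofs rest on the structure of invariant forms as right $\A$-modules. The action of $\mathcal O(SL_q(N))$ is induced by that of $\mathcal O(GL_q(N))$, so it suffices to study the latter.

Let $V_{(1)}=V$. For $e\ne2$ let $V_{(2)}$ and $V_{(1,1)}$ be the eigenspaces of $\Rh$ for $q$ and $-q^{-1}$. For these three partitions $\lam$ put $k=|\lam|$. Let $\Th^\lam$ be the diagonal block of $\Th^{(k)}$ on $V_\lam$, let $\G^\lam$ be the span of its entries, and put $\theta^\lam=\tr(D^{\ot k}\Th^\lam)$.

\begin{lemma}\label{l-head}
The space $\G^\lam$ is a right $\A$-module with a unique maximal submodule, and it is generated by $\theta^\lam$. Its simple quotient is the character $\chi_\lam(u^i_j)=\delta_{ij}z^kq^{2\lam_i}$.
\end{lemma}

\begin{proof}
We have $\Th^{(2)}=R_{12}^{-1}\Th_1R_{12}\Th_2$. By \eqref{rac} and the Yang--Baxter equation,
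\[
\Th^\lam\rac u_{k+1}=z^k\,\bR'\,\Th^\lam\,\bR ,
\]
where $(\bR',\bR)$ is $(R_{21},R_{12})$ for $k=1$ and $(R_{32}R_{31},R_{13}R_{23})$ for $k=2$. Both matrices preserve $V_\lam\ot V$, and they are transposes of each other. In the last leg $\bR$ is upper triangular. Its $i$th diagonal entry acts on the weight $\mu$ by $q^{\mu_i}$, and its other entries lower weights. Filtering $\G^\lam$ by the sum of the row weight and the column weight, we see that all composition factors are characters $\chi$ with $\chi(u)$ diagonal.

Let $\varphi\colon\G^\lam\to\chi$ be a non-zero module map, and put $\Psi=\varphi(\Th^\lam)\in\End V_\lam$. Then $z^k\Psi\bR=\bR'^{-1}\Psi\chi(u)$. In the last leg, the left side is upper triangular and the right side is lower triangular. So $\Psi$ vanishes on the images of the off-diagonal entries of $\bR$. The entries next to the diagonal are the Chevalley lowering operators, up to invertible diagonal factors. Their images span all weight spaces of $V_\lam$ except the highest; for $\lam=(2)$ this uses $1+q^2\ne0$.

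The same argument applies to the transpose of $\Psi$. Hence $\Psi$ is a multiple of the projection onto the highest weight line. So $\varphi$ is unique up to a scalar, $\chi=\chi_\lam$, and $\varphi(\theta^\lam)\ne0$.
\end{proof}

\subsection*{Proof of Theorem~\ref{usw}}
Since $q^2\ne1$, we have $\chi_{(1)}\ne\ve$. By Lemma~\ref{l-head}, the map $a\mapsto(\ve(a),\theta\rac a)$ is therefore surjective. It induces an isomorphism of right modules
\begin{equation}\label{AR}
\A/\RR\cong\C\oplus\La^1 .
\end{equation}
In particular $\omega$ is surjective, which is the first assertion. For $r\in\RR$ we have $\ve(r)=0$ and $\theta\rac r=0$. Expanding $\mathscr S(r)$ then gives
\[
\mathscr S(\RR)=(\theta\ot\theta)\rac\RR .
\]

{\em Case 1: $e\ne2$.} On left-invariant tensors, $\ker A_2=\G^{(2)}\oplus\G^{(1,1)}$ by Lemma~\ref{l-iota}. Since $\chi_{(2)}\ne\chi_{(1,1)}$, this module is generated by $\theta\ot\theta=\theta^{(2)}+\theta^{(1,1)}$. Hence $Q=\ker A_2/\mathscr S(\RR)$ is a quotient both of $\ker A_2$ and of \eqref{AR}. A simple quotient of $Q$ must therefore occur in both of the following lines, in which characters are given by their diagonal values:
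\begin{align*}
\chi_{(2)}&=z^2(q^4,1,\dots,1),&\chi_{(1,1)}&=z^2(q^2,q^2,1,\dots,1),\\
\ve&=(1,\dots,1),&\chi_{(1)}&=z(q^2,1,\dots,1).
\end{align*}
As $q^4\ne1$, the only possible coincidence is $\chi_{(1,1)}=\ve$. It occurs exactly when $N=2$ and $z^2=q^{-2}$. Otherwise $Q=0$, and (iii) follows from Theorem~\ref{left}.

Suppose the coincidence occurs. The map $\ker A_2\to\chi_{(1,1)}$ kills $\mathscr S(\RR)$ but not $\theta\ot\theta$, so $\theta^2\ne0$ in $\gu$. The quotient of $Q$ by the image of the summand $\C$ of \eqref{AR} is a common quotient of $\La^1$ and $\ker A_2$, hence zero. So $Q$ is spanned by $\theta\ot\theta$. This proves (ii).

{\em Case 2: $e=2$.} Let $f(a)$ be the coefficient of $\theta^1_2$ in $\theta\rac a$. By \eqref{rac}, the $\theta^i_j$ other than $\theta^1_1$ and $\theta^1_2$ span a submodule. From the two-dimensional quotient we read off that $f(u)$ is a multiple of $E_{12}$, and that in the dual Hopf algebra
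\[
\Delta f=f\ot\chi+\chi'\ot f,\qquad \chi=\chi_{(1)},\quad \chi'=z(q,q,1,\dots,1).
\]
We have $\chi f=q^2f\chi$ and $\chi'f=f\chi'$. Since $1+q^2=0$, the functional $f^2$ is skew-primitive. It vanishes on the generators, so $f^2=0$.

Consider the homomorphism from the tensor algebra of $\La^1$ to $\C[t]$ which sends $\theta^1_2$ to $t$ and the other $\theta^i_j$ to $0$. It sends $(\theta\ot\theta)\rac r$ to $f^2(r)t^2=0$. So it factors through the left-invariant part of $\gu$. Thus all powers of $\theta^1_2$ are non-zero in $\gu$, which proves (i). \qed

\subsection*{Proof of Theorem~\ref{bi}\,(iv)}
If $e=\infty$, then $\A$ is cosemisimple, and the Haar functional gives a projection onto $Z$ commuting with $\dd$. Since $\dd Z=0$, no non-zero element of $Z$ is exact.

Let $e<\infty$, and let $\nu$ span $\La^{N^2}$. It has weight zero, so it is bi-invariant. The de Rham complex of $SL_q(N)$ is a quotient of that of $GL_q(N)$. So it suffices to show that $\nu$ is exact for $GL_q(N)$.

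The $\alpha\in\La^1$ with $\alpha\wedge\La^{N^2-1}=0$ form a proper submodule. By Lemma~\ref{l-head} it is killed by the map $\varphi\colon\La^1\to\chi_{(1)}$, which we normalise by $\varphi(\theta)=1$. So there is $\eta\in\La^{N^2-1}$ with $\alpha\wedge\eta=\varphi(\alpha)\nu$ for all $\alpha$. It follows that
\[
\dd(a\eta)=\Bigl(\sum a_{(1)}\chi_{(1)}(a_{(2)})-\zeta a\Bigr)\nu,\qquad a\in\A,
\]
for a constant $\zeta$.

The exact forms of top degree are $\mathcal I\nu$, where $\mathcal I$ is a right subcomodule of $\A$. Assume $1\notin\mathcal I$. Taking $a=1$ gives $\zeta=1$. Let $\mathcal E\subseteq\A$ be an injective hull of the trivial comodule $\C1$. Then $\mathcal E\cap\mathcal I=0$, so $\chi_{(1)}$ acts as the identity on $\mathcal E$. The weights $\mu$ of $\mathcal E$ have sum zero, so this means $q^{2\mu_1}=1$. As the set of weights is stable under permutations, all weights lie in $e\Z^N$.

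On the other hand, $\mathcal E$ has a costandard filtration in which $\nabla(0)$ occurs once \cite{Don}. If $\lam_i>\lam_{i+1}$, then $\nabla(\lam)$ has two weights differing by a simple root, and they cannot both lie in $e\Z^N$. Hence $\mathcal E=\C$, and so $\A$ is cosemisimple. This is false: the $e$th quantum symmetric power of $V$ has simple socle, and the $e$th powers of the basis vectors span a proper subcomodule. Therefore $1\in\mathcal I$, and $\nu$ is exact. \qed

\end{document}
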